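\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\newcommand{\pdim}{\mathrm{pdim}}
\newcommand{\lcc}{\mathrm{lcc}}
\newcommand{\scc}{\mathrm{scc}}
\newcommand{\Z}{\mathbb Z}

\title{Prague dimension and maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{Prague dimension}, or product dimension, of a graph $G$ is the least number of complete graphs whose direct product contains $G$ as an induced subgraph. In 1996, Eaton and R\"odl proved that $n$-vertex graphs of maximum degree $\Delta$ have Prague dimension $O(\Delta\log n)$, and that this is optimal up to a factor $O(\log\Delta+\log\log n)$. We close this gap by improving both bounds: the maximum is $\Theta(\Delta\log n/\log\Delta)$ for all $n>\Delta\ge2$. The same estimate holds for the local clique cover number of the complement. We also answer, up to a constant factor, a question of Davoodi, Javadi and Omoomi on the total size of clique covers.
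\end{abstract}

\maketitle

\section{Introduction}

All colorings in this paper are proper, and $\log$ is the logarithm in base 2. A coloring of a graph $G$ \emph{covers} a non-edge $uv$ if it gives $u$ and $v$ the same color. The \emph{Prague dimension} of $G$, denoted by $\pdim(G)$, is the least size of a family of colorings that covers all non-edges and in which no two vertices always have the same color. Equivalently, it is the least $t$ such that $G$ is an induced subgraph of a direct product of $t$ complete graphs. The parameter goes back to Ne\v set\v ril, Pultr and R\"odl in the 1970s (see~\cite{GPW} for its history).

Lov\'asz, Ne\v set\v ril and Pultr~\cite{LNP} showed that matchings, paths and cycles on $n$ vertices have Prague dimension $(1+o(1))\log n$. Alon and Alweiss~\cite{AA} obtained the same value for disjoint unions of cliques of any fixed size. For general graphs of maximum degree $\Delta$, Eaton and R\"odl~\cite{ER} proved the upper bound $O(\Delta\log n)$, and showed that it is optimal up to a factor of order $\log\Delta+\log\log(n/2\Delta)$. To our knowledge, these have remained the best bounds. They do not say how the coefficient of $\log n$ depends on $\Delta$ when $\Delta$ is fixed, nor whether any logarithmic factor is needed when $\Delta$ is a power of $n$. We determine the order of magnitude in the whole range.

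\begin{theorem}\label{thm:main}
There exist $C_1,C_2>0$ such that for all integers $n>\Delta\ge2$, the largest Prague dimension of an $n$-vertex graph of maximum degree at most $\Delta$ lies between
\[
C_1\cdot\frac{\Delta\log n}{\log\Delta}\qquad\text{and}\qquad C_2\cdot\frac{\Delta\log n}{\log\Delta}.
\]
\end{theorem}

In particular, $\pdim(G)=O(\Delta/\varepsilon)$ whenever $\Delta\ge n^{\varepsilon}$. The upper bound will be proved in Section~\ref{sec:upper}, using tools developed in Sections~\ref{sec:degree} and~\ref{sec:serve}.

\medskip

Our lower bound holds for two smaller parameters. Consider all covers of the edges of a graph $H$ by cliques. The \emph{local clique cover number} $\lcc(H)$ is the least $w$ such that in some cover, each vertex lies in at most $w$ cliques. The \emph{sigma clique cover number} $\scc(H)$ is the least possible sum of the sizes of the cliques. Color classes of an $n$-vertex graph $G$ are cliques of its complement $G^c$, so
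\begin{equation}\label{eq:chain}
\tfrac1n\,\scc(G^c)\le\lcc(G^c)\le\pdim(G).
\end{equation}

\begin{theorem}\label{thm:lower}
There exists $C_1>0$ such that for all integers $n>\Delta\ge2$, some $n$-vertex graph $G$ of maximum degree at most $\Delta$ satisfies $\scc(G^c)\ge C_1\, n\Delta\log n/\log\Delta$.
\end{theorem}

Theorem~\ref{thm:lower} will be proved in Section~\ref{sec:lower}. Davoodi, Javadi and Omoomi~\cite{DJO} showed that $\scc(G^c)=O(n\Delta\log(2n/\Delta))$, and asked how large $\scc(G^c)$ can be for given $n$ and $\Delta$ (see also~\cite[Question 1]{DGMV}). By~\eqref{eq:chain}, our two theorems give the answer up to a constant factor.

\begin{corollary}
Among $n$-vertex graphs $G$ of maximum degree at most $\Delta$, where $n>\Delta\ge2$, the maximum of $\lcc(G^c)$ is $\Theta(\Delta\log n/\log\Delta)$ and the maximum of $\scc(G^c)$ is $\Theta(n\Delta\log n/\log\Delta)$.
\end{corollary}

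Our starting point is the proof by Esperet and Lichev~\cite{EL} that graphs of maximum degree $\Delta$ have local boxicity $O(\Delta)$. They reduce the degree repeatedly with random partitions, which are so evenly balanced that the product of all the losses converges. We use this idea to produce a small list of colorings in which every vertex can find $O(\Delta)$ color classes that contain its non-neighbors, with at most one of its neighbors in each class. It remains to separate that neighbor from the rest of its class, and to gain $\Omega(\log\Delta)$ bits per coloring instead of one. For this we use two algebraic constructions, one for edges that lie in few triangles and one for large complete bipartite subgraphs.

As in~\cite{EL} and~\cite{ER}, the lower bound is not constructive. Writing down a representation directly takes too many bits when $\Delta$ is small, so we compress it before counting.

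\section{Preliminaries}

Until the end of Section~\ref{sec:upper}, $\Delta$ is larger than a suitable absolute constant, and $G$ is a graph of maximum degree at most $\Delta$ on at most $n$ vertices, where $n>\Delta$. All implicit constants are absolute. We set
\[
\lambda=\Big\lceil\tfrac{\log n}{\log\Delta}\Big\rceil,\quad
s=\big\lceil\sqrt{\log\Delta}\,\big\rceil,\quad
k=\Big\lfloor\tfrac{\log\Delta}{10\log\log\Delta}\Big\rfloor,\quad
\Lambda=\big\lceil2^{(\log\Delta)^{1/4}}\big\rceil,\quad
\tau=\big\lceil\Delta^{1/10}\big\rceil.
\]
Note that $(\log\Delta)^k\le\Delta^{1/10}$, that $\Lambda^s=\Delta^{o(1)}$, and that $\log\Lambda$ grows faster than every power of $\log\log\Delta$.

\subsection{Partial colorings and requests}

A \emph{partial coloring} of $G$ is a coloring of an induced subgraph. We can give each uncolored vertex a new color of its own, and add one injective coloring to any family. This yields the following.

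\begin{observation}\label{obs:partial}
If $t$ partial colorings cover all non-edges of $G$, then $\pdim(G)\le t+1$.
\end{observation}

Fix a partition $X,Y$ of $V(G)$. We call the vertices of $X$ \emph{hosts} and those of $Y$ \emph{guests}. Most of our work goes into covering the non-edges between $X$ and $Y$.

Given a coloring $\psi$ of $G[X]$, a \emph{request} is a pair $(u,\gamma)$, where $u$ is a guest with at most one neighbor of color $\gamma$. It is \emph{empty} if there is no such neighbor. Otherwise this neighbor $v$ is the host of the request, and we identify the request with the edge $uv$. A family of partial colorings \emph{serves} $(u,\gamma)$ if it covers all non-edges $uv'$ with $\psi(v')=\gamma$. Two distinct requests \emph{conflict} if they have the same guest, or if they have the same color and adjacent guests.

\subsection{Probabilistic preliminaries}

We use Chernoff's inequality (see~\cite[Chapter 1]{DP}) and the Lov\'asz Local Lemma (see~\cite[Chapter 5]{AS}) in the following forms.

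\begin{lemma}\label{lem:chernoff}
If $S$ is a sum of independent random variables with values in $[0,1]$ and $\mathbb E S\le\mu$, then $\mathbb P(S\ge(1+\delta)\mu)\le\exp(-\delta^2\mu/3)$ for all $\delta\in[0,1]$.
\end{lemma}

\begin{lemma}\label{lem:LLL}
Consider finitely many events $A_i$, each determined by some variables from an independent family. Write $i\sim j$ if $i\ne j$ and $A_i,A_j$ share a variable. If there are $x_i\in[0,1)$ with $\mathbb P(A_i)\le x_i\prod_{j\sim i}(1-x_j)$ for all $i$, then with positive probability no $A_i$ occurs.
\end{lemma}

With one exception, they will be applied through the next statement.

\begin{corollary}\label{cor:all}
Consider finitely many random variables $S_i$, each determined by at most $\Delta^{10}$ variables from an independent family, where each variable of the family is used by at most $\Delta^{10}$ of the $S_i$. Suppose that each $S_i$ is a sum of independent $[0,1]$-valued terms, and that $\mathbb ES_i\le\mu_i$ with $\mu_i\ge\log^2\Delta$. Then with positive probability $S_i\le2\mu_i$ for all $i$.
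\end{corollary}

\begin{proof}
Each event $\{S_i>2\mu_i\}$ has probability at most $\exp(-\frac13\log^2\Delta)$ and shares variables with at most $\Delta^{20}$ others. Apply Lemma~\ref{lem:LLL} with $x_i=\Delta^{-20}$.
\end{proof}

\subsection{Other combinatorial preliminaries}

We need two sets of vectors. The first comes from Behrend's sphere construction~\cite{Beh}, which is used in a similar way for matching vector codes~\cite{DGY}.

\begin{observation}\label{obs:sphere}
There are a set $\mathcal A\subseteq\Z^k$ with $|\mathcal A|\ge\Delta^{1/11}$ and six primes in $(2s,4s]$ such that for all distinct $a,b\in\mathcal A$, one of these primes does not divide $\langle b-a,b\rangle$.
\end{observation}

\begin{proof}
Some set $\mathcal A$ of at least $k^{k-3}\ge\Delta^{1/11}$ vectors of $[k]^k$ has constant Euclidean norm. For distinct $a,b\in\mathcal A$, the integer $\langle b-a,b\rangle=\frac12\|a-b\|^2$ lies between $1$ and $k^3\le s^6$. By the prime number theorem there are six primes in $(2s,4s]$, and their product exceeds $s^6$.
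\end{proof}

\begin{observation}\label{obs:code}
There is a set $\mathcal B\subseteq\Z^k$ with $|\mathcal B|>\Lambda^5$ such that $\lceil k/2\rceil\le\langle b-a,b\rangle\le4\lceil k/2\rceil$ for all distinct $a,b\in\mathcal B$.
\end{observation}

\begin{proof}
A greedy choice gives $2^{\Omega(k)}>\Lambda^5$ vectors of $\{-1,1\}^k$ at pairwise Hamming distance at least $k/4$. For these vectors, $\langle b-a,b\rangle$ is twice the Hamming distance.
\end{proof}

\section{Reducing the degree}\label{sec:degree}

The goal of this section is the following lemma. The essential point is that the product $RD$ is only $O(\Delta)$.

\begin{lemma}\label{lem:rounds}
There are an integer $R$ with $\log^4\Delta\le R\le\sqrt\Lambda$, a number $D$ with $\Delta/R\le D=O(\Delta/R)$, a partition of $X$ into $P=\lceil\Delta/\log^2\Delta\rceil$ sets called \emph{roots}, and for each $r\in[R]$ a coloring $\psi_r$ of $G[X]$ with a set $\mathcal R_r$ of requests, such that:
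\begin{enumerate}[(i)]
\item every vertex has at most $2\log^2\Delta$ neighbors in each root, and every color class of $\psi_r$ lies in a root;
\item for all $u\in Y$ and $v\in X$, there is $r$ with $(u,\psi_r(v))\in\mathcal R_r$;
\item every request of $\mathcal R_r$ conflicts with at most $D$ requests of $\mathcal R_r$, and every vertex is the host of at most $D$ of them.
\end{enumerate}
\end{lemma}

Parts of a partition are allowed to be empty. Let $d_*$ be a sufficiently large integer constant, and let $\rho=\lceil\log^4\Delta\rceil$. We first describe one step of the recursion.

\begin{lemma}\label{lem:split}
Let $d_*<d\le2\log^2\Delta$, and let $Z\subseteq X$ induce a graph of maximum degree at most $d$. Call a bipartition of $Z$ \emph{balanced} for a vertex if this vertex has at most $(1+d^{-1/3})d/2$ neighbors in each part. Then there are $\rho$ bipartitions of $Z$ such that all of them are balanced for every vertex of $Z$, and all but at most $\rho/d$ are balanced for any given guest with at most $d$ neighbors in $Z$.
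\end{lemma}

\begin{proof}
Choose the bipartitions uniformly and independently. By Lemma~\ref{lem:chernoff}, each is unbalanced for a given vertex with at most $d$ neighbors in $Z$ with probability at most $2\exp(-d^{1/3}/6)\le d^{-5}$. For $v\in Z$, let $A_{v,i}$ be the event that the $i$-th bipartition is unbalanced for $v$. For a guest $u$ with at most $d$ neighbors in $Z$, let $B_u$ be the event that at least $j=\lceil\rho/d\rceil$ bipartitions are unbalanced for $u$. Then
\[
\mathbb P(B_u)\le\tbinom\rho j d^{-5j}\le(ed^{-4})^j\le e^{-\rho/d}.
\]
Every event shares variables with at most $d\Delta$ events of type $B$. An event of type $A$ shares variables with at most $d^2$ events of type $A$, and an event of type $B$ with at most $\rho d^2$ of them. Give weight $d^{-4}$ to the events of type $A$ and $1/(4d\Delta)$ to those of type $B$. Since $\rho/d\ge\frac12\log^2\Delta$, we have
\[
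d^{-5}\le d^{-4}\cdot\tfrac34(1-d^{-2})\qquad\text{and}\qquad e^{-\rho/d}\le\tfrac1{4d\Delta}\cdot\tfrac34e^{-2\rho/d^2},
\]
so Lemma~\ref{lem:LLL} applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rounds}]
Put each host in one of $P$ roots, uniformly and independently. By Corollary~\ref{cor:all}, we can fix an outcome in which every vertex has at most $d_0=2\log^2\Delta$ neighbors in each root.

Define $d_{j+1}=(1+d_j^{-1/3})d_j/2$, and let $\ell$ be the first index with $d_\ell\le d_*$. For $j<\ell$ we have $d_{j+1}\le\frac34d_j$, so $\sum_{j<\ell}d_j^{-1/3}\le11d_*^{-1/3}\le\frac12$. Hence the losses of all steps have a bounded product:
\begin{equation}\label{eq:loss}
\prod_{j<\ell}\big(1+d_j^{-1/3}\big)\le2\qquad\text{and}\qquad\prod_{j<\ell}\big(1-d_j^{-1}\big)^{-1}\le2.
\end{equation}
As $d_\ell\ge d_*/2\ge2$, the first inequality gives $2^\ell\le d_0$.

We grow a tree of subsets from each root, in which nodes at depth $j\le\ell$ induce graphs of maximum degree at most $d_j$. A node at depth $j<\ell$ is equipped with the $\rho$ bipartitions from Lemma~\ref{lem:split} for $d=d_j$, and their $2\rho$ parts are its children. Different nodes are kept distinct even if they are equal as sets.

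For the last step, choose greedily a map $c\colon X\to[\Delta^2]$ that is injective on the neighbors of each guest. There are maps $g_1,\dots,g_\rho\colon[\Delta^2]\to[8d_*^2]$ such that on each set of size at most $d_*$, at least half of them are injective. Indeed, for random maps this fails on a given set with probability at most $2^\rho16^{-\rho/2}=2^{-\rho}$, and there are $\Delta^{O(1)}$ such sets. For a node $Z$ at depth $\ell$, fix a coloring $\kappa$ of $G[Z]$ with $d_*+1$ colors. The $i$-th partition of $Z$ groups its vertices by the value of $(\kappa(v),g_i(c(v)))$. The parts of these $\rho$ partitions are the \emph{leaves}, and they are independent sets.

Let $R=\rho^{\ell+1}=2^{O((\log\log\Delta)^2)}$. The \emph{round} of a leaf is the sequence in $[\rho]^{\ell+1}$ that records which partitions lead to it, and we identify these sequences with $[R]$. The leaves of round $r$ partition $X$, and thus define a coloring $\psi_r$ satisfying (i). Each root contains $L=2^\ell\cdot8d_*^2(d_*+1)=O(\log^2\Delta)$ leaves of each round, so $PL=O(\Delta)$.

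Now each guest $u$ descends from each root, with all choices made independently. At a node of depth $j<\ell$, it picks uniformly one of the bipartitions that are balanced for $u$, and continues in both parts. Thus $u$ has at most $d_j$ neighbors in every node of depth $j$ that it reaches. At depth $\ell$, it picks uniformly one of the partitions that separate all its neighbors in the node, and reaches all the parts. The leaves reached by $u$ partition $X$, and each contains at most one neighbor of $u$. Let $\mathcal R_r$ consist of the pairs $(u,\gamma)$ where $\gamma$ is a leaf of round $r$ reached by $u$. Then (ii) holds.

By~\eqref{eq:loss}, a guest reaches a given leaf with probability at most
\[
\frac2\rho\prod_{j<\ell}\frac1{\rho(1-1/d_j)}\le\frac4R.
\]
The number of leaves of round $r$ reached by $u$, divided by $L$, is a sum of $P$ independent $[0,1]$-valued terms and has mean at most $4P/R$. The number of neighbors of a given vertex that reach a given leaf is a sum of independent indicators and has mean at most $4\Delta/R$. We apply Corollary~\ref{cor:all}, with one variable for each guest and root. In some outcome, each guest has at most $8PL/R$ requests in each round, and each leaf is reached by at most $8\Delta/R$ neighbors of any vertex. This gives (iii) with $D=8(PL+\Delta)/R$.
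\end{proof}

\section{Two ways of serving requests}\label{sec:serve}

In both constructions, the hosts change color over time according to an algebraic rule, and each guest chooses at random when to appear. The next lemma resolves the collisions between guests.

\begin{lemma}\label{lem:batch}
Let $\Theta$ be a finite set of \emph{times}, with a partial coloring $\chi_\theta$ of $G[X]$ for each $\theta\in\Theta$. Consider a linearly ordered set of \emph{tasks}, each belonging to a guest, with at most $\Delta$ tasks per guest. A task of $u$ has a list of at most $\Delta$ pairs $(\theta,\gamma)$, for each of which no neighbor of $u$ has color $\gamma$ in $\chi_\theta$. Independently, each task \emph{uses} a random subset of its list, with no time repeated.

Let $\mu\ge\log^2\Delta$. Suppose that for each task, with guest $u$ say, and each $(\theta,\gamma)$ in its list, the expected number of earlier tasks that either belong to $u$ and use the time $\theta$, or belong to a neighbor of $u$ and use $(\theta,\gamma)$, is at most $\mu$. Then for some outcome, at most $3\mu|\Theta|$ partial colorings of $G$ cover all pairs $uv$ such that a task of $u$ uses $(\theta,\chi_\theta(v))$ for some $\theta$.
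\end{lemma}

\begin{proof}
Each of the counts in the statement involves $O(\Delta^2)$ tasks, and each task is involved in $O(\Delta^3)$ counts. By Corollary~\ref{cor:all}, in some outcome they are all at most $2\mu$. For each $\theta$, we can then split the tasks using $\theta$ greedily into at most $2\mu+1$ batches, so that within a batch the guests are distinct and adjacent guests use different colors. For each batch, extend $\chi_\theta$ by giving each guest of the batch the color that it uses. This is a partial coloring of $G$.
\end{proof}

The first construction adapts the induced matchings of Fischer, Lehman, Newman, Raskhodnikova, Rubinfeld and Samorodnitsky~\cite{FLN}. A guest appears at two times when its host is absent, and other hosts cannot be absent at both.

\begin{lemma}\label{lem:phase}
Let $\sqrt\Delta\le D\le\Delta$, and let $p\ge2$ and $h\ge1$ be integers with $q=ph\le\log\Delta$. Let $\psi$ be a coloring of $G[X]$, and let each host $v$ have a vector $a_v\in\Z^k$. Consider a linearly ordered set of nonempty requests in which each request conflicts with at most $D$ earlier ones, at most $5D/p$ of which have the same host as it does.

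Then $O(D)$ partial colorings cover all pairs $uv'$ for which there is a request $uv$ in the set with $\psi(v')=\psi(v)$ and
\begin{equation}\label{eq:gap}
h\le\big(\langle a_{v'}-a_v,a_{v'}\rangle\bmod q\big)\le q-h.
\end{equation}
\end{lemma}

\begin{proof}
Define $\varphi\colon\Z_q\to\Z_p$ by $\varphi(z)=\lfloor z/h\rfloor$ for $0\le z<q$. Let $\Theta=[\tau]\times\{0,1\}\times\Z_q^k\times\Z_p$, so that $|\Theta|\le\Delta^{1/4}$. For every host $v$ and $c\in[\tau]$, choose an offset $\omega(v,c)\in\Z_p$ uniformly and independently. We say that $v$ is \emph{absent} at time $(c,i,y,\sigma)$ if
\[
\sigma=\omega(v,c)+\varphi(\langle y-ia_v,a_v\rangle).
\]
Let $\chi_\theta$ be the restriction of $\psi$ to the hosts that are not absent at time $\theta$. A request $e=uv$ has an \emph{option} for each $(c,x)\in[\tau]\times\Z_q^k$, consisting of the two times
\[
\theta_i=\big(c,\ i,\ x+ia_v,\ \omega(v,c)+\varphi(\langle x,a_v\rangle)\big),\qquad i\in\{0,1\}.
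\]
The options of $e$ are pairwise disjoint, and $v$ is absent at all their times.

Let $M(e,\theta)$ be the number of earlier requests that conflict with $e$ and whose host is absent at time $\theta$. Given $\omega(v,c)$, each host other than $v$ is absent at time $\theta_i$ with probability $1/p$. Hence $\mathbb EM(e,\theta_i)\le5D/p+D/p$. Call the option \emph{crowded} if $M(e,\theta_0)+M(e,\theta_1)>48D/p$. By Markov's inequality, this has probability at most $1/4$.

For fixed $e$, consider for each $c$ the proportion of vectors $x$ such that $(c,x)$ is crowded. These $\tau$ proportions are independent, and their sum has mean at most $\tau/4$. They only involve offsets of hosts within distance 3 of $v$. By Corollary~\ref{cor:all}, we can fix the offsets so that at most half of the options of any request are crowded.

Now view $e=uv$ as a task, whose list consists of the pairs $(\theta,\psi(v))$ with $\theta$ in an uncrowded option. It uses the two pairs of a uniformly random uncrowded option. A request can use a given time only if its host is absent, and then does so with probability at most $2/(\tau q^k)$. So Lemma~\ref{lem:batch} applies with
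\[
\mu=\frac{48D}p\cdot\frac2{\tau q^k}=\frac{192D}{|\Theta|},
\]
and gives $O(D)$ partial colorings.

Finally, let $uv$ use the option $(c,x)$, and let $v'$ be as in the statement. If $v'$ were absent at both $\theta_0$ and $\theta_1$, then $\varphi$ would take the same value at $\langle x,a_{v'}\rangle$ and at $\langle x,a_{v'}\rangle-\langle a_{v'}-a_v,a_{v'}\rangle$. This contradicts~\eqref{eq:gap}, so $uv'$ is covered.
\end{proof}

\begin{corollary}\label{cor:light}
Let $\sqrt\Delta\le D\le\Delta$. Consider a set of nonempty requests in which each request conflicts with at most $D$ others, at most $D/s$ of which have the same host as it does. Then $O(\lambda D)$ partial colorings serve all these requests.
\end{corollary}

\begin{proof}
Give the hosts distinct words of length $11\lambda$ over the set $\mathcal A$ of Observation~\ref{obs:sphere}. For each position and each of the six primes $p$, apply Lemma~\ref{lem:phase} with $h=1$, where $a_v$ is the letter of $v$ in this position. This is allowed since $D/s\le4D/p$. Any two distinct hosts satisfy~\eqref{eq:gap} in one of these $66\lambda$ applications.
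\end{proof}

The second construction tolerates many conflicts at the same host. In exchange, a guest has to appear about $s$ times instead of twice, but it can deal with $s$ of its neighbors at once.

\begin{lemma}\label{lem:teams}
Let $\sqrt\Delta\le D\le\Delta$. Suppose that a subset of $X$ is partitioned into \emph{arenas}, and each arena into \emph{teams} of size at most $s$, with no edge between different teams of the same arena. A \emph{visit} is a pair $(u,T)$, where $T$ is a nonempty team and $u$ is a guest whose neighbors in the arena of $T$ all lie in $T$.

Consider a linearly ordered set of visits, with at most $D/s$ visits per guest, in which each visit $(u,T)$ is preceded by at most $D$ visits of neighbors of $u$ to the same arena. Then $O(\lambda D)$ partial colorings cover all pairs $uv$ for which there is a visit $(u,T)$ in the set with $v$ in the arena of $T$ and $v\notin T$.
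\end{lemma}

\begin{proof}
Give the nonempty teams distinct words of length $11\lambda$ over $\mathcal A$. Fix a position and one of the six primes $p$, and let $a_T$ be the letter of $T$ in this position. By Observation~\ref{obs:sphere}, it suffices to cover with $O(D)$ partial colorings those pairs for which the team $T'$ of $v$ satisfies
\begin{equation}\label{eq:nonzero}
\langle a_T-a_{T'},a_{T'}\rangle\not\equiv0\pmod p.
\end{equation}

Give the members $v$ of each team distinct numbers $j_v\in\{1,\dots,s\}$, and let $\Theta=\Z_p\times\Z_p^k$. At time $(i,y)$, a host $v$ in team $T$ and arena $W$ receives the color
\[
\big(W,\ j_v+\langle y-ia_T,a_T\rangle\big),
\]
whose second entry is taken modulo $p$. Adjacent hosts of the same arena are in the same team, so this is a partial coloring of $G[X]$.

A visit $(u,T)$ to the arena $W$ chooses $x\in\Z_p^k$ and $j\in\{s+1,\dots,p\}$ uniformly at random. It uses the color $(W,j+\langle x,a_T\rangle)$ at the $p$ times $(i,x+ia_T)$, $i\in\Z_p$. At these times a member $v$ of $T$ has color $(W,j_v+\langle x,a_T\rangle)$, so no neighbor of $u$ in $X$ has the color used by $u$. The list of the visit has at most $p^{k+2}\le\Delta$ pairs.

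A visit uses a given time with probability $p^{-k}$, and a given pair with probability at most $p^{-k}/(p-s)\le2p^{-k-1}$. Since $D/s\le4D/p$, Lemma~\ref{lem:batch} applies with $\mu=6D/p^{k+1}=6D/|\Theta|$, and gives $O(D)$ partial colorings.

If $v$ belongs to a team $T'$ of $W$ satisfying~\eqref{eq:nonzero}, then at time $(i,x+ia_T)$ the second entry of its color is
\[
j_v+\langle x,a_{T'}\rangle+i\,\langle a_T-a_{T'},a_{T'}\rangle.
\]
This takes every value in $\Z_p$ as $i$ varies, so $uv$ is covered.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:upper}

We now combine the two constructions to serve one round.

\begin{lemma}\label{lem:round}
In the setting of Lemma~\ref{lem:rounds}, each set $\mathcal R_r$ is served by $O(\lambda D)$ partial colorings.
\end{lemma}

\begin{proof}
Write $\psi=\psi_r$, and note that $\Delta/\sqrt\Lambda\le D\le\Delta$. The empty requests can be split greedily into at most $D+1$ sets without conflicts. Each such set is served by one extension of $\psi$, in which its guests take the requested colors. From now on, a request means a nonempty request of $\mathcal R_r$.

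Group the roots into at most $\Delta/\Lambda^2$ \emph{districts}, each a union of at most $\Lambda^2$ roots. Every vertex has at most $\Lambda^3$ neighbors in each district, and every color class lies in a district.

\medskip
\noindent\emph{Forming bundles.}
Let $K=\lceil6D/\tau\rceil$. A \emph{bundle} consists of $s$ hosts from one district and $K$ guests, such that all $sK$ pairs between them are requests. We select bundles one at a time, with no request in two of them, and assign each a \emph{period} in $[\tau]$. At any stage, a request $uv$ that is not yet in a bundle is \emph{available} in period $t$ if
\begin{enumerate}[(1)]
\item $v$ is in no bundle of period $t$,
\item at most $K$ requests in bundles of period $t$ conflict with $uv$, and
\item at most $K\Lambda^4$ requests in bundles of period $t$ have their guest in $N(u)$ and their host in the district of $v$.
\end{enumerate}
Conditions (1) and (2) each fail in at most $D/K\le\tau/6$ periods. Condition (3) fails in at most $\Delta\Lambda^3/(K\Lambda^4)\le D/K$ periods. So $uv$ is available in at least half of the periods. As long as there is a bundle whose requests are all available in a common period, we select it and assign it this period.

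Let $\mathcal L$ be the set of requests left over at the end. Call $uv\in\mathcal L$ \emph{heavy} if there are more than $D/s$ requests $wv\in\mathcal L$ with $w\in N(u)$.

\begin{claim}\label{cl:heavy}
Every guest $u$ has fewer than $\Lambda$ heavy requests with host in any given district.
\end{claim}

Suppose not, and let $A$ be the set of hosts of $\Lambda$ such requests. There are more than $\Lambda D/s$ requests of $\mathcal L$ between $N(u)$ and $A$, and at least $\Lambda D/(2s)$ of them are available in some common period. Guests with fewer than $s$ of these available requests account for at most $s\Delta\le\Lambda D/(4s)$ of them. Hence at least $D/(4s)$ guests have $s$ or more. Since $A$ has at most $\Lambda^s=\Delta^{o(1)}$ subsets of size $s$, at least $D/(4s\Lambda^s)\ge K$ guests have available requests to the same $s$ hosts. We could then select another bundle, a contradiction. This proves the claim.

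\smallskip

By Claim~\ref{cl:heavy}, each guest has at most $\Delta/\Lambda\le D/s$ heavy requests. We serve these by Lemma~\ref{lem:teams}, taking the color classes of $\psi$ as arenas and single vertices as teams. We serve the other requests of $\mathcal L$ by Corollary~\ref{cor:light}. This takes $O(\lambda D)$ partial colorings.

\medskip
\noindent\emph{Separating bundles.}
Give each selected bundle a uniformly random \emph{label} in $[\Lambda^5]$, independently. Two distinct bundles are \emph{rivals} if they have the same period, district and label. A request $uv$ in a bundle $B$ is \emph{spoiled} if
\begin{enumerate}[(a)]
\item some host of a rival of $B$ is adjacent to $u$ or to $v$, or
\item more than $K$ requests in rivals selected before $B$ have their guest in $N(u)$.
\end{enumerate}
Every host is in at most one bundle per period, so (a) has probability at most $2\Lambda^3/\Lambda^5$. By (3) and Markov's inequality, (b) has probability at most $1/\Lambda$. Thus $uv$ is spoiled with probability at most $2/\Lambda$.

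The number of spoiled requests with host $v$, divided by $K$, is a sum of independent $[0,1]$-valued terms, one for each period. Its mean is at most $2D/(\Lambda K)=\Delta^{1/10-o(1)}$. It only involves the labels of bundles with a vertex within distance 2 of $v$. Each vertex is in at most $\Delta$ bundles and each bundle has at most $\Delta$ vertices, so Corollary~\ref{cor:all} applies. We fix labels for which every host has at most $4D/\Lambda\le D/s$ spoiled requests. By Corollary~\ref{cor:light}, the spoiled requests are served by $O(\lambda D)$ partial colorings.

\medskip
\noindent\emph{Serving bundles.}
As $\tau K=O(D)$, it remains to serve the unspoiled requests of a fixed period $t$ with $O(\lambda K)$ partial colorings. We order these requests consistently with the order in which their bundles were selected. Note that $\sqrt\Delta\le K\le\Delta/3$.

If a host $v$ lies in a bundle $B$ of period $t$ and is adjacent to no host of a rival of $B$, let $\pi(v)$ be the label of $B$. For all other hosts, let $\pi(v)=0$. For each unspoiled request $uv$ of period $t$ we have $\pi(v)\ne0$, and we must cover the non-edges $uv'$ with $\psi(v')=\psi(v)$. We distinguish two cases.

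\begin{itemize}
\item Suppose that $\pi(v')\ne\pi(v)$. By (2), a request conflicts with at most $K$ requests from earlier bundles of period $t$. The hosts of a bundle have distinct colors, so it conflicts with at most $s+K$ requests from its own bundle. Map the values of $\pi$ injectively to the set $\mathcal B$ of Observation~\ref{obs:code}, and give each host the resulting vector. Lemma~\ref{lem:phase}, with $p=5$, $h=\lceil k/2\rceil$ and $3K$ in place of $D$, covers all pairs of this case with $O(K)$ partial colorings.

\item Suppose that $\pi(v')=\pi(v)$. Let an arena consist of all hosts with a given district and a given nonzero value of $\pi$, and let its teams be its intersections with the bundles of period $t$. By the definition of $\pi$, there is no edge between different teams of an arena. Since (a) fails for $uv$, the guest $u$ and the team $T$ of $v$ form a visit. Consider all visits obtained in this way, ordered by their bundles.

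By (2), a guest has at most $K+s$ requests in bundles of period $t$, and hence at most $2K/s$ visits. Since (b) fails, $(u,T)$ is preceded by at most $K$ visits of neighbors of $u$ to other teams of its arena, and at most $K$ visits go to $T$ itself. The vertex $v'$ lies in the arena of $T$. It does not lie in $T$, because $u$ is adjacent to all of $T$. So Lemma~\ref{lem:teams}, with $2K$ in place of $D$, covers all pairs of this case with $O(\lambda K)$ partial colorings.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound follows from~\eqref{eq:chain} and Theorem~\ref{thm:lower}, which is proved in the next section. For the upper bound, fix $n$. Let $f(\Delta)$ be the least number of partial colorings that suffice to cover the non-edges of any graph with at most $n$ vertices and maximum degree at most $\Delta$. If $\Delta$ is below an absolute constant, then $f(\Delta)=O(\log n)$ by the bound of Eaton and R\"odl~\cite{ER}.

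Otherwise, let $X,Y$ be a maximum cut of such a graph $G$. Then $G[X]$ and $G[Y]$ have maximum degree at most $\lfloor\Delta/2\rfloor$. Using disjoint sets of colors on the two sides, we cover the non-edges of both with $f(\lfloor\Delta/2\rfloor)$ partial colorings. By Lemmas~\ref{lem:rounds} and~\ref{lem:round}, the non-edges between $X$ and $Y$ are covered by $R\cdot O(\lambda D)=O(\lambda\Delta)$ partial colorings. Hence
\[
f(\Delta)\le f(\lfloor\Delta/2\rfloor)+O\Big(\frac{\Delta\log n}{\log\Delta}\Big).
\]
For $x\ge16$, halving $x$ multiplies $x/\log x$ by at most $2/3$. So $f(\Delta)=O(\Delta\log n/\log\Delta)$, and Observation~\ref{obs:partial} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

The compression below combines two standard devices: separating sets by a random subset, as in proofs of set-pair inequalities in the style of Bollob\'as~\cite{Bol}, and sampling an $\varepsilon$-net~\cite{HW}.

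\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m=\lfloor n/2\rfloor$. If $m$ is bounded or $\Delta>m^{1/10}$, then $\log n/\log\Delta=O(1)$. In this case let $G$ consist of two disjoint cliques of size $\lceil\Delta/2\rceil$ and isolated vertices. Every vertex is non-adjacent to all of one of the cliques, so $\scc(G^c)\ge n\Delta/2$.

We can thus assume that $m$ is large and $\Delta\le m^{1/10}$. Let $G$ be the union of $\Delta$ independent, uniformly random perfect matchings between two sets $A$ and $B$ of size $m$, and let
\[
w=\Big\lfloor\frac{\Delta\log m}{10\log(e(\Delta+1))}\Big\rfloor=\Theta\Big(\frac{\Delta\log n}{\log\Delta}\Big).
\]
We show that $\scc(G^c)>mw/10$ with probability $1-o(1)$. This suffices, since adding an isolated vertex to $G$ does not decrease $\scc(G^c)$.

Let $\mathcal W$ be the family of subsets of $[2mw]$ of size at most $w$, in a fixed order. Then $\log|\mathcal W|=O(\Delta\log^2m)$. Suppose that $S,S_1,\dots,S_\Delta\in\mathcal W$ and $S$ is disjoint from all $S_i$. A random set, containing each element independently with probability $1/(\Delta+1)$, contains $S$ and avoids all $S_i$ with probability at least $(e(\Delta+1))^{-w}$. By a union bound over at most $|\mathcal W|^{\Delta+1}$ tuples, some family $\mathcal T$ of $O\big((e(\Delta+1))^w\Delta\log|\mathcal W|\big)$ sets contains such a separating set for every tuple. We fix this family, and note that
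\[
\log(|\mathcal T|+1)\le(0.1+o(1))\Delta\log m.
\]

A \emph{partial representation} of $G$ assigns sets $S_v\in\mathcal W$ to some of the vertices, so that adjacent vertices receive disjoint sets. Its \emph{shadow} is the graph of all pairs $uv$, with $u\in A$ and $v\in B$, that have received disjoint sets.

\begin{claim}\label{cl:compress}
Let $\beta\in\{1.1,1.4\}$, and consider a partial representation whose shadow has at most $m^\beta$ edges. By discarding at most $3m^{0.9}$ vertices of $A$ and changing sets only on $A$, we can obtain a partial representation whose shadow has at most $m^{\beta+0.3}$ edges, and whose restriction to $A$ belongs to a list of at most $2^{(0.1+o(1))\Delta m\log m}$ assignments that does not depend on $G$.
\end{claim}

To prove the claim, sample each represented vertex of $B$ independently with probability $m^{0.9-\beta}$. Call $S\in\mathcal W$ \emph{good} if it meets $S_v$ for every sampled $v$. Both the size of the sample and the number of represented $u\in A$ for which $S_u$ is not good have mean at most $m^{0.9}$. A set that is disjoint from $S_v$ for more than $m^{\beta-0.7}$ vertices $v\in B$ is good with probability at most $\exp(-m^{0.2})=o(1/|\mathcal W|)$. By Markov's inequality and a union bound, we can fix a sample for which both numbers are at most $3m^{0.9}$ and no such set is good.

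Discard the vertices $u\in A$ for which $S_u$ is not good. For every remaining represented $u\in A$, choose $T_u\in\mathcal T$ that contains $S_u$ and avoids the sets of all neighbors of $u$. Replace $S_u$ by the first good member of $\mathcal W$ contained in $T_u$, which exists since $S_u$ is one. The result is a partial representation, and each vertex of $A$ has degree at most $m^{\beta-0.7}$ in its shadow. Its restriction to $A$ is determined by the sets of the sampled vertices and the partial map $u\mapsto T_u$. The number of possibilities is therefore at most
\[
(|\mathcal W|+1)^{3m^{0.9}}(|\mathcal T|+1)^m\le2^{(0.1+o(1))\Delta m\log m},
\]
which proves the claim.

\smallskip

Now suppose that $G^c$ has a clique cover of total size at most $mw/10$, and let $S_v$ be the set of cliques containing $v$. Two distinct vertices have disjoint sets if and only if they are adjacent in $G$. Discard the at most $m/10$ vertices with $|S_v|>w$. After renaming the cliques, we have a partial representation whose shadow has at most $\Delta m\le m^{1.1}$ edges. Apply Claim~\ref{cl:compress} with $\beta=1.1$, and then with $\beta=1.4$ and the roles of $A$ and $B$ exchanged.

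The final shadow $H$ has at most $m^{1.7}$ edges, and belongs to a list of at most $2^{(0.2+o(1))\Delta m\log m}$ graphs that does not depend on $G$. We have discarded at most $m/5$ vertices in total, so each of the $\Delta$ matchings has at least $j=\lceil4m/5\rceil$ edges in $H$. For a fixed graph $H$ with at most $m^{1.7}$ edges, a random perfect matching has this property with probability at most
\[
\binom{|E(H)|}{j}\frac{(m-j)!}{m!}\le\Big(\frac{em^{1.7}}j\Big)^j\Big(\frac em\Big)^j=2^{-(0.24-o(1))m\log m}.
\]
The matchings are independent, so a union bound over $H$ shows that $\scc(G^c)\le mw/10$ has probability at most $2^{-(0.04-o(1))\Delta m\log m}=o(1)$.
\end{proof}

\section{Conclusion and open problems}

We have not tried to optimize the constants in Theorem~\ref{thm:main}, and it would be interesting to know the asymptotics of the maximum when $n\to\infty$ and then $\Delta\to\infty$. Our lower bound uses random graphs, and by~\cite{AA} disjoint unions of cliques are far from extremal in this regime.

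\begin{question}
Is there, for every fixed $\Delta$, an explicit family of graphs of maximum degree $\Delta$ with Prague dimension $\Omega(\Delta\log n/\log\Delta)$?
\end{question}

Chandran, Mathew, Rajendraprasad and Sharma~\cite{CMRS} extended the upper bound of Eaton and R\"odl by showing that $d$-degenerate graphs have Prague dimension $O(d\log n)$. Our applications of the Local Lemma need a bound on the maximum degree, so the proof does not carry over to this setting.

\begin{question}
Does every $d$-degenerate graph on $n>d\ge2$ vertices have Prague dimension $O(d\log n/\log d)$?
\end{question}

\end{document}
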